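# Driving an interacting ring to its maximal particle current with a single staggered field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the waveform of one staggered potential suffices to set the particle current of an interacting ring to any kinematically allowed value. We treat the Bose-Hubbard and spinless Fermi-Hubbard models with a Peierls phase, hopping $J$, repulsion $U$, and $L$ sites. If the total flux is not a multiple of $\pi$, an arbitrarily weak field reaches exactly every state that is dynamically coupled to the localized state. For fermions, a pulse sequence approaches the maximal current, $2J/\pi$ in a large ring, in a time $O(L/J+L^{1+\delta}/U)$ for any $\delta>0$, and every waveform needs a time at least of order $L/J$. A periodic sequence then sustains a dc current of order $J$ for a time that grows as any chosen power of $U/J$, independently of $L$. For bosons, a current of $4J/\pi$ is obtained in polynomial time.

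---

*Introduction.*—Preparing a prescribed circulating current is a basic task in atomtronics, and time-dependent fields are the natural tool for it. Currents in small lattice rings have been engineered numerically by optimizing a separate potential on every site [1] or the orientation of atomic dipoles [2]. Control theory has identified restrictions on translation-invariant controls [3,4], and has shown that lattices with several global controls, such as superlattices and gradients, can be universal [5,6].

Mizuno, Fujimoto, and Kawaguchi [7] proposed a more economical scheme. They applied one oscillating staggered potential to a Hubbard ring with a Peierls phase and found numerically a Rabi oscillation between the localized ground state and a current-carrying eigenstate. They also derived a quasi-momentum selection rule. The induced current is small, about $0.048J$ for eight bosons, whereas the kinematic limit is close to $2J$. The scheme also relies on resolving individual many-body levels, which restricts it to small rings.

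In this Letter, we keep the Hamiltonian and the staggered profile of Ref. [7] and change only the waveform. We prove that the whole kinematic range of the current becomes accessible. We then construct waveforms that resolve only single-particle levels and therefore scale to large rings. For fermions their duration is optimal up to an arbitrarily small power of $L$. To our knowledge, earlier work on current control in interacting rings gives neither such a reachability proof nor such bounds on the time. Full proofs are in the Supplemental Material (SM).

*Model.*—We take a ring of $L=2M\ge6$ sites and set $\hbar=1$. The Hamiltonian is

$$H(t)=H_0+u(t)G,\qquad H_0=K+UW, \tag{1}$$

$$K=-J\sum_j\big(e^{i\theta}a_{j+1}^\dagger a_j+\text{H.c.}\big),\qquad G=\sum_j(-1)^jn_j, \tag{2}$$

with $J,U>0$ and $n_j=a_j^\dagger a_j$. For bosons, $W=\frac12\sum_jn_j(n_j-1)$ and the particle number is $N=L$. For fermions, $W=\sum_jn_jn_{j+1}$ and $N=L/2$. Reference [7] used $u(t)=(V/2)\sin\Omega t$. The current operator is

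$$I=\frac{iJ}{L}\sum_j\big(e^{i\theta}a_{j+1}^\dagger a_j-\text{H.c.}\big), \tag{3}$$

and $I(t)$ denotes its expectation value. The localized product states are the Mott state, with one boson per site, and the density waves $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$, with fermions on the even and odd sites, respectively.

Let $\Delta$ be the distance from the total flux $L\theta$ to the nearest multiple of $\pi$. If $\Delta=0$, the reflection $a_j\to e^{2i\theta j}a_{-j}$ is well defined, preserves $H(t)$, and reverses $I$. No waveform can then induce a current from these product states or from a nondegenerate eigenstate. We therefore assume $\Delta>0$, as in the examples of Ref. [7].

*Pseudospin analysis.*—The staggered field couples the momenta $k$ and $k+\pi$, where $k\in(2\pi/L)\mathbb Z$. From each pair we choose the member with $x_\kappa=k_\kappa-\theta\in(-\pi/2,\pi/2)$, and we label the pairs $\kappa=1,\dots,M$ in order of increasing $x_\kappa$. Define

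$$e_\kappa^\dagger=\frac1{\sqrt M}\sum_{j\,\rm even}e^{ik_\kappa j}a_j^\dagger,\qquad o_\kappa^\dagger=\frac1{\sqrt M}\sum_{j\,\rm odd}e^{ik_\kappa j}a_j^\dagger .$$

We introduce the pseudospin operators $\sigma_\kappa^+=e_\kappa^\dagger o_\kappa=(\sigma_\kappa^x+i\sigma_\kappa^y)/2$, $\sigma^-_\kappa=(\sigma^+_\kappa)^\dagger$, and $\sigma_\kappa^z=e_\kappa^\dagger e_\kappa-o_\kappa^\dagger o_\kappa$. For either statistics,

$$K=-\sum_\kappa\omega_\kappa\sigma_\kappa^x,\qquad G=\sum_\kappa\sigma_\kappa^z,\qquad I=\frac{2J}{L}\sum_\kappa\sin x_\kappa\,\sigma_\kappa^x, \tag{4}$$

where $\omega_\kappa=2J\cos x_\kappa$. We write $K=K_++K_-$ with $K_\pm=-\sum_\kappa\omega_\kappa\sigma^\pm_\kappa$, so that $K_+$ moves particles from odd to even sites.

The largest eigenvalue of $I$ is

$$I_{\max}=\begin{cases}2J\max_k\sin(k-\theta)\ \to\ 2J&\text{(bosons)},\\[2pt] \dfrac{2J}{L}\sum_\kappa|\sin x_\kappa|\ \to\ \dfrac{2J}{\pi}&\text{(fermions)},\end{cases} \tag{5}$$

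where the arrows give the limit $L\to\infty$. The smallest eigenvalue is $-I_{\max}$.

The flux makes the frequencies $\omega_\kappa$ distinct. Indeed, $\omega_\kappa=\omega_{\kappa'}$ for $\kappa\ne\kappa'$ would require $x_\kappa=-x_{\kappa'}$, and hence $L\theta\in\pi\mathbb Z$. One global field can therefore address the pseudospins separately, as in the control of spin ensembles [8]. The interaction must be exploited to reach all states, and it must be cancelled to reach a large current quickly.

*Selection rule.*—Let $T$ be the translation by one site. Since $T^2$ commutes with $H(t)$, its eigenvalue is conserved. For bosons this is the only restriction. For fermions, let $\mathcal C$ be the smallest subspace that contains $|{\Uparrow}\rangle$ and is invariant under $H_0$ and $G$. No waveform can take the system out of $\mathcal C$.

**Result 1.** *Let $\mathcal S$ be any eigenspace of $T^2$ for bosons, or $\mathcal C$ for fermions. For any $u_0>0$, every unitary operator on $\mathcal S$ is realized exactly, up to a global phase, by a piecewise constant waveform with $|u|\le u_0$. The space $\mathcal C$ contains all states with one fermion in each pair $(k,k+\pi)$.*

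The condensates with current $\pm I_{\max}$ have $T^2=1$, and the fermionic states with current $\pm I_{\max}$ lie in $\mathcal C$. Every current in $[-I_{\max},I_{\max}]$ can thus be reached from any bosonic state with $T^2=1$, or from any state in $\mathcal C$. Likewise, any eigenstate of $H_0$ in $\mathcal S$ can be prepared without the admixture of other levels that was seen in Ref. [7].

Both ground states used in Ref. [7] are covered. The bosonic one has zero quasi-momentum. For $L=8$ and $\theta=\pi/16$, the attainable current rises from $0.048J$ to $2J\cos(\pi/16)\simeq1.96J$.

For fermions, $\mathcal C$ contains both density waves, so $H_0\ge U-\|K\|$ on its orthogonal complement, while $\langle{\Uparrow}|H_0|{\Uparrow}\rangle=0$. The ground state is therefore in $\mathcal C$ whenever $U>2J/\sin(\pi/L)\ge\|K\|$. This includes $L=14$ and $U=10J$, for which $I_{\max}>0.62J$.

*Generation of the current in a large ring.*—Result 1 gives no bound on the time. To obtain one, we allow short, strong pulses.

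**Result 2.**

*(a) For any $\varepsilon,\delta,\Delta_0>0$ there is a constant $C$ with the following property. For fermions with any $L$, $J$, $U$, and $\Delta\ge\Delta_0$, and for any target $|I_*|\le I_{\max}$, some waveform of duration*

$$t_f\le C\left(\frac LJ+\frac{L^{1+\delta}}U\right) \tag{6}$$

*takes $|{\Uparrow}\rangle$ to a state with $|I(t_f)-I_*|\le\varepsilon J$.*

*(b) There are absolute constants $C_0$ and $v$ such that, starting from $|{\Uparrow}\rangle$, every waveform at every $U$ gives*

$$|I(t)|\le C_0J\,e^{vJt-L/2}. \tag{7}$$

*(c) For bosons starting from the Mott state, any target with $|I_*|\le(4J/L)\sum_\kappa|\sin x_\kappa|\to4J/\pi$ is reached within $\varepsilon J$ in a time polynomial in $L$, $1/\varepsilon$, and $1/\Delta$, at fixed $J$ and $U$.*

The pulse amplitudes in (a) and (c) grow at most polynomially with $L$. By Eq. (7), a current of order $J$ requires a time at least of order $L/J$, because the particles must detect the flux. Equation (6) is thus optimal up to the factor $L^\delta$ at fixed $U/J$, and up to a constant when $U\ge JL^\delta$.

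The fermionic protocol has two layers. The inner layer modulates the hopping in resonance with $U$, so that the system evolves with $K$ alone. Lowest-order cancellation of an interaction by resonant driving is known [9,10], and higher-order effective Hamiltonians have been studied in general [11]. We need cancellation to arbitrary order, by a waveform that does not depend on $L$ and without reversing the sign of $U$ (SM, Sec. II).

The outer layer alternates this free evolution with kicks $e^{i\phi G}$. It rotates each pseudospin from the $z$ axis to $\operatorname{sgn}(x_\kappa)$ times the $x$ axis, which maximizes the current in Eq. (4). This layer uses quantum signal processing [12,13], previously applied to momentum modes in Refs. [14,15]. The flux separates the frequencies of opposite movers by an amount of order $J\Delta/L$, which explains the time $L/J$ (SM, Sec. III).

*Holding the current at $U\gg J$.*—A current of order $J$ cannot be stored in a fermionic eigenstate at strong coupling. At fixed $L$, every eigenstate of $H_0$ carries a current $O(J^2/U)$ (SM, Sec. V). This limits any scheme that ends in an eigenstate. The limit is avoided if the inner layer is left on, because $K$ commutes with $I$.

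**Result 3.** *For each integer $p\ge1$ there are constants $c_p,C_p>0$ and a periodic pulse sequence, whose period is a fixed multiple of $2\pi/U$, with the following property. For fermions with any $L$ and any initial state, in the limit of sharp pulses, the current averaged over the period beginning at time $t$ obeys*

$$\big|\bar I(t)-c_pI(0)\big|\le C_pJ\left[\frac JU+Jt\left(\frac JU\right)^p\right]. \tag{8}$$

For $p=1$, two kicks per period $2\pi/U$ suffice. They give $c_1=2d/\pi\simeq0.47$, where $d=\cos d$. Applied after Result 2(a), this sequence drives a dc current close to $0.30J$ through an arbitrarily large, strongly interacting ring.

*Conclusions.*—One staggered field controls the current of a Hubbard ring over its full kinematic range whenever the flux is not a multiple of $\pi$. For fermions, the maximal current can be generated in nearly optimal time, and a finite fraction of it can be sustained for a time independent of the ring size.

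These results have limits. The fast protocols start from product states and use strong pulses, and we have not optimized their constants. For bosons we have proved only a polynomial time, and only for currents up to $4J/\pi$ in a large ring. Whether the factor $L^\delta$ in Eq. (6) can be removed remains open.

---

# Supplemental Material

The proofs are organized as follows:

- (I) States reachable with a weak field
- (II) Cancellation of the interaction and the sustained current
- (III) Rotation of individual pseudospins
- (IV) Lower bound on the driving time
- (V) Currents of the eigenstates at $U\gg J$

## I. States reachable with a weak field

Let $\mathfrak g$ be the complex Lie algebra generated by $H_0$ and $G$. It is closed under taking adjoints. We will show that its restriction to $\mathcal S$ contains $\mathfrak{sl}(\mathcal S)$, the traceless operators. Then $iH_0$ and $iG$ generate $\mathfrak{su}(\mathcal S)$ or $\mathfrak u(\mathcal S)$ as a real Lie algebra. Result 1 follows from the theorem of Jurdjevic and Sussmann [16]: if the drift and the control generate the Lie algebra of a compact connected group, piecewise constant controls in any interval $[-u_0,u_0]$ reach every group element.

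We repeatedly use one fact. If $A,B\in\mathfrak g$ and $A$ is Hermitian, the components of $B$ in the eigenspaces of $[A,\cdot\,]$ belong to $\mathfrak g$, because the corresponding projections are polynomials in $[A,\cdot\,]$.

Taking $A=G$ and $B=H_0$ gives $W,K_\pm\in\mathfrak g$. Next take $A=[K_+,K_-]=\sum_\kappa\omega_\kappa^2\sigma_\kappa^z$ and $B=K_+$. Since the $\omega_\kappa$ are positive and distinct, each $\sigma_\kappa^+$ belongs to $\mathfrak g$. Hence so do all $\sigma_\kappa^{x,y,z}$.

**Lemma 1.** *Let a Lie algebra $\mathfrak g$ of operators on a finite-dimensional space be closed under adjoints. Suppose it contains $|w_1\rangle\langle w_0|$ and $|w_2\rangle\langle w_0|$, where $w_0,w_1,w_2$ are nonzero and mutually orthogonal. Then it contains all traceless operators supported on the smallest invariant subspace containing $w_0$.*

*Proof.* The two operators and their adjoints generate $\mathfrak{sl}(3)$ on the span of the three vectors. Let $\mathcal V$ be a maximal subspace that contains this span and satisfies $\mathfrak{sl}(\mathcal V)\subset\mathfrak g$. For $X\in\mathfrak g$ and any orthonormal $|1\rangle,|2\rangle,|3\rangle\in\mathcal V$,

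$$\big[[X,|1\rangle\langle2|],|2\rangle\langle3|\big]=X|1\rangle\langle3|-X_{22}|1\rangle\langle3|-X_{31}|2\rangle\langle2| .$$

The right side equals $|w\rangle\langle3|$ plus an element of $\mathfrak{sl}(\mathcal V)$, where $w$ is the component of $X|1\rangle$ orthogonal to $\mathcal V$. If $w\ne0$, then $|w\rangle\langle3|$, its adjoint, and $\mathfrak{sl}(\mathcal V)$ generate $\mathfrak{sl}(\mathcal V\oplus\mathbb Cw)$, contradicting maximality. Thus $\mathcal V$ is invariant. ∎

*Fermions.* In the pair basis,

$$W=\frac2M\sum_{k_1-k_2+k_3-k_4\in\pi\mathbb Z}\cos(k_3-k_4)\,e_1^\dagger e_2\,o_3^\dagger o_4 .$$

Consider the component with eigenvalue $2$ under $[\sigma_\kappa^z,\cdot\,]$ and $-2$ under $[\sigma_{\kappa+1}^z,\cdot\,]$. Only the term with $k_1=k_4=k_\kappa$ and $k_2=k_3=k_{\kappa+1}$ contributes. It equals

$$-\frac2M\cos\frac{2\pi}L\;\sigma_\kappa^+\sigma_{\kappa+1}^-,$$

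which is nonzero for $L\ge6$. Commutators with single pseudospins then give all products $\sigma_\kappa^a\sigma_{\kappa+1}^b$. The identity

$$[\sigma_1^+\cdots\sigma_m^+,\ \sigma_m^z\sigma_{m+1}^+]=-2\,\sigma_1^+\cdots\sigma_{m+1}^+$$

shows by induction that $\mathfrak g$ contains $\prod_\kappa\sigma_\kappa^+$. This operator is a nonzero multiple of $|{\Uparrow}\rangle\langle{\Downarrow}|$.

The element $X=\sigma_1^-(1+\sigma_2^z)$ of $\mathfrak g$ satisfies $\langle{\Downarrow}|X=0$, so

$$[X,|{\Uparrow}\rangle\langle{\Downarrow}|]=2\sigma_1^-|{\Uparrow}\rangle\langle{\Downarrow}| .$$

Lemma 1 applies with $w_0=|{\Downarrow}\rangle$, $w_1=|{\Uparrow}\rangle$, and $w_2=\sigma_1^-|{\Uparrow}\rangle$. The single pseudospins act irreducibly on the states with one fermion per pair. These states therefore all lie in $\mathcal C$, and $\mathcal C$ is the subspace named in the lemma.

*Bosons.* Restrict $\mathfrak g$ to an eigenspace $\mathcal S$ of $T^2$. The $M$ states with all $N$ particles on one even site are permuted cyclically by $T^2$. Their span therefore meets $\mathcal S$ in a line, spanned by a unit vector $w_0$.

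A hop from a site with $n$ particles to a site with $n'$ particles changes $W$ by $n'-n+1$. The change is $N-1$ exactly when the hop brings all particles onto one site. The corresponding component of $K_+$ is thus $|w_0\rangle\langle w_0|K_+$. Taking the adjoint gives $|w_1\rangle\langle w_0|\in\mathfrak g$, with $w_1=K_-w_0$.

Let $X$ be the component of $K_-$ that changes $W$ by $2-N$. It moves a particle from an even site holding $N-1$ particles to an empty neighbor. Since $\langle w_0|X=0$, we have

$$[X,|w_1\rangle\langle w_0|]=|w_2\rangle\langle w_0|,\qquad w_2=Xw_1 .$$

The vector $w_2$ is a sum of configurations $(1,N-2,1)$ centered on the even sites. The two paths to each configuration have the same amplitude, since their Peierls phases cancel. Hence $w_2\neq0$, and so $w_1\ne0$. The three vectors have different eigenvalues of $G$, so they are orthogonal and Lemma 1 applies.

It remains to show that $w_0$ generates $\mathcal S$. An invariant subspace is also invariant under the group $SL(2,\mathbb C)^M$ generated by the pseudospins, which commutes with $T^2$. For even $j$, this group maps $a_j^\dagger=M^{-1/2}\sum_\kappa e^{-ik_\kappa j}e_\kappa^\dagger$ to any operator $\sum_\kappa(y_\kappa e_\kappa^\dagger+z_\kappa o_\kappa^\dagger)$ with all $(y_\kappa,z_\kappa)\ne(0,0)$. Such operators are dense among the one-particle creation operators. Their $N$th powers, applied to the vacuum, therefore span the $N$-boson space. Projecting onto $\mathcal S$ completes the proof.

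## II. Cancellation of the interaction and the sustained current

*Available modulations.* In the frame rotating with $u(t)G$, the Hamiltonian is

$$UW+\alpha(t)K_++\alpha^*(t)K_-,\qquad \alpha(t)=\exp\Big[2i\int_0^tu\,dt'\Big]. \tag{S1}$$

A pulse of duration $t_k$ realizes a kick $e^{i\phi G}$ with error at most $t_k\|H_0\|$. Kicks set the phase of $\alpha$ freely, and a final kick restores the laboratory frame.

Alternating rapidly between $e^{i\chi}$ and $-e^{i\chi}$, with time fractions $(1\pm\rho)/2$, realizes $\alpha=\rho e^{i\chi}$. With switching period $t_s$, the Trotter error over a time $t$ is $O[t\,t_s(\|K\|+U\|W\|)^2]$. The current operator in this frame is also linear in $\alpha$ and $\alpha^*$, so its time integral converges as well.

We may therefore use any step function with $|\alpha|\le1$. The cost in time is negligible. At fixed $J$ and $U$, the required amplitude is polynomial in $L$, the duration, the number of steps, and the inverse error.

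*Cancellation.* For fermions, a hop changes $W$ by $m=0,\pm1$. Write $K_+=\sum_mB_m$ with $[W,B_m]=mB_m$. Each $B_m$ is a sum of $L$ even terms, each supported on four consecutive sites and of norm at most $J$.

Let $f$ be a complex step function on $[0,2\pi\nu]$, with $\nu$ a positive integer. Choose $\alpha(t)=hUf(Ut)$, which is allowed if $hU\max|f|\le1$. In the frame that also rotates with $UW$, and with $s=Ut$, the propagator obeys

$$i\partial_s\mathcal U_s=hA(s)\,\mathcal U_s,\qquad A(s)=\sum_m\big[f(s)e^{ims}B_m+\text{H.c.}\big]. \tag{S2}$$

Because $W$ has integer spectrum, this additional rotation is trivial at the end of the cycle, $t_c=2\pi\nu/U$. We write $\mathcal U=\mathcal U_{2\pi\nu}$.

**Lemma 2.** *For each $p$ there are $\nu$ and $f$, depending only on $p$, such that $\mathcal U=e^{-ihK}+O(h^{p+1})$ as a formal power series in noncommuting symbols $B_m,B_m^\dagger$, where $K=\sum_m(B_m+B_m^\dagger)$.*

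*Proof.* We use the nilpotent approximation familiar from geometric control theory [17]. Let $\mathcal N$ be the group whose Lie algebra is generated freely by the six symbols $i(B_m+B_m^\dagger)$ and $B_m-B_m^\dagger$, with all terms of degree above $p$ set to zero. Let $\mathcal N_r$ be the subgroup of elements whose logarithm contains only degrees $r$ and higher.

Through the Magnus expansion, each pair $(\nu,f)$ defines an element of $\mathcal N$. These elements form a semigroup $\Sigma$, because cycles can be concatenated. The semigroup is invariant under $f\to\lambda f$ with $\lambda>0$, which multiplies the degree-$r$ part of the logarithm by $\lambda^r$.

We show by induction that $\Sigma$ contains every element of $\mathcal N$ modulo $\mathcal N_r$. For $r=2$ this holds because the three integrals $\int fe^{ims}ds$ can be chosen arbitrarily.

Assume it for some $r\le p$. The degree-$r$ parts of the logarithms of the elements of $\Sigma\cap\mathcal N_r$ form a convex cone $\mathcal Z$. Take $X$ of degree $1$ and $Y$ of degree $r-1$. Choose $g_1,g_2,g_3,g_4\in\Sigma$ equal to $e^X,e^Y,e^{-X},e^{-Y}$ modulo $\mathcal N_r$. Since $\mathcal N_r$ is central modulo $\mathcal N_{r+1}$,

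$$g_1^ng_2^ng_3^ng_4^n=\exp\big(n^2[X,Y]+nZ\big)\quad\text{modulo }\mathcal N_{r+1},$$

where $Z$ has degree $r$ and does not depend on $n$. Dividing the exponent by $n^2$ shows that $[X,Y]$ lies in the closure of $\mathcal Z$. Replacing $X$ by $-X$ gives the opposite sign.

These brackets span the degree-$r$ space, so $\mathcal Z$ is dense in it. A dense convex subset of a finite-dimensional space is the whole space. Any error of degree $r$ can thus be corrected by a further element of $\Sigma$, which completes the induction. Since $\mathcal N_{p+1}$ is trivial, $\Sigma=\mathcal N$. ∎

*Error bounds.* As for product formulas [18], locality controls the remainder. Constants $C$ below depend only on $p$. For any operator $O$,

$$\mathcal U_s^\dagger O\,\mathcal U_s=O+ih\int_0^s\mathcal U_{s'}^\dagger[A(s'),O]\,\mathcal U_{s'}\,ds' . \tag{S3}$$

Iterating $r$ times gives the Taylor polynomial in $h$ of degree $r-1$. The remainder is bounded by $Ch^r$ times the largest norm of an $r$-fold nested commutator with $A$. For $O=A(s)$ or $O=LI$, such a commutator is a sum of $O(L)$ local terms and has norm at most $CLJ^{r+1}$.

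Apply this with $r=p$ to

$$\Xi=i\,\mathcal U^\dagger\partial_h\mathcal U=\int_0^{2\pi\nu}\mathcal U_s^\dagger A(s)\,\mathcal U_s\,ds .$$

By Lemma 2 the Taylor polynomial is $K$, so $\|\Xi-K\|\le CLJ(Jh)^p$. Integrating $\partial_h(\mathcal Ue^{ihK})=-i\,\mathcal U(\Xi-K)e^{ihK}$ gives

$$\|\mathcal U-e^{-ihK}\|\le CL(Jh)^{p+1}. \tag{S4}$$

Next take $O=I$ and $r=p+1$. Lemma 2 and $[K,I]=0$ give the $L$-independent bound

$$\|\mathcal U^\dagger I\,\mathcal U-I\|\le CJ(Jh)^{p+1}. \tag{S5}$$

*Proof of Result 3.* Repeat the cycle with $h=1/(U\max|f|)$. Decompose $I=\sum_m(I_m+I_m^\dagger)$ in the same way as $K$. In the rotating frame the current operator is $\sum_m(\alpha e^{imUt}I_m+\text{H.c.})$.

The first order of Lemma 2 states that $\int fe^{ims}ds=1$ for each $m$. The time integral of the current operator over a cycle is therefore $hI$. By Eq. (S3), evolution within the cycle changes each $I_m$ by at most $CJ^2h$. Hence the cycle average is $c_pI(t)+O(J^2/U)$, where

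$$c_p=\frac h{t_c}=\frac1{2\pi\nu\max|f|}.$$

Summing Eq. (S5) over the $t/t_c$ preceding cycles gives Eq. (8).

For $p=1$, take $\alpha=-1$ for $\pi/2+d<Ut<3\pi/2-d$ and $\alpha=1$ during the rest of the period. Its Fourier coefficients are $2d/\pi$ for $m=0$ and $(2/\pi)\cos d$ for $m=\pm1$. They coincide when $d=\cos d$, which gives $c_1=2d/\pi$.

## III. Rotation of individual pseudospins

Set $\tau=\pi/(8J)$. By Eq. (4), $e^{-i\tau K}=\prod_\kappa e^{i\vartheta_\kappa\sigma_\kappa^x}$ with $\vartheta_\kappa=(\pi/4)\cos x_\kappa$.

**Lemma 3.** *Let $0<y_0,\eta\le1$ and $\beta_\kappa\in[-\pi,\pi]$. There is a product of $O[L/(y_0\Delta\eta)]$ factors $e^{-i\tau K}$ and kicks whose single-particle matrix is within $\sqrt{2\eta}$ of $e^{i\beta_\kappa\sigma^x}$ on every pair with $|x_\kappa|\ge y_0$. The choice $y_0=\Delta/L$ includes all pairs.*

*Proof.* Since $Lx_\kappa\in2\pi\mathbb Z-L\theta$ and $L$ is even, the numbers $|x_\kappa|$ differ from one another by at least $2\Delta/L$. They differ from $0$ and $\pi/2$ by at least $\Delta/L$. For $y,y'\in[0,\pi/2]$,

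$$|\cos y-\cos y'|\ge\frac2{\pi^2}(y+y')|y-y'| .$$

The angles $\vartheta_\kappa$ with $|x_\kappa|\ge y_0$ are therefore separated from one another, and from $0$ and $\pi/2$, by at least $y_0\Delta/(2L)$.

Interpolate the values $\beta(\vartheta_\kappa)=\beta_\kappa$ linearly, with $\beta(0)=\beta(\pi/2)=0$, and extend $\beta$ to an odd $\pi$-periodic function. Then $F=e^{i\beta}$ has Lipschitz constant $\Lambda=O[L/(y_0\Delta)]$.

By Jackson's theorem [19], convolution with an even, nonnegative kernel of unit mass gives a trigonometric polynomial $F_n$ of degree at most $n$ in $2\vartheta$, with $|F_n-F|\le C\Lambda/n$. Choose $n=O(\Lambda/\eta)$ so that this error is at most $\eta$. The convolution preserves $|F_n|\le1$ and $F_n(-\vartheta)=F_n(\vartheta)^*$. Hence

$$F_n(\vartheta)=P(\cos\vartheta)+i\sin\vartheta\,Q(\cos\vartheta),$$

where $P$ is a real even polynomial of degree at most $2n$ and $Q$ is a real odd polynomial of degree at most $2n-1$. They satisfy $P(z)^2+(1-z^2)Q(z)^2\le1$ on $[-1,1]$.

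For any such $P$ and $Q$, Theorems 3 and 5 of Ref. [13] provide phases $\phi_l$ such that, for all $\vartheta\in[0,\pi]$,

$$e^{i\phi_0\sigma^z}\prod_{l=1}^{2n}e^{i\vartheta\sigma^x}e^{i\phi_l\sigma^z}=P(\cos\vartheta)+i\sin\vartheta\,Q(\cos\vartheta)\,\sigma^x+ib\,\sigma^y+ic\,\sigma^z,$$

with real $b(\vartheta)$ and $c(\vartheta)$. The operator-norm distance between two $SU(2)$ matrices equals the Euclidean distance between their four real coefficients. The squared distance from $e^{i\beta\sigma^x}$ is thus $2-2\operatorname{Re}(F_nF^*)\le2\eta$. ∎

*Proof of Result 2(a).* We may assume $\varepsilon\le1$. Choose $\beta_\kappa=\beta_*\operatorname{sgn}x_\kappa$ with $\sin2\beta_*=I_*/I_{\max}$. The exact rotations, followed by the kick $e^{i\pi G/4}$, take $|{\Uparrow}\rangle$ to a state with $\langle\sigma_\kappa^x\rangle=\sin2\beta_\kappa$. Its current is $I_*$.

Use Lemma 3 with $y_0=\sqrt{2\eta}=\varepsilon/8$, so that $n=O(L)$. Pairs with $|x_\kappa|<y_0$ change the current by at most $2Jy_0$ in total, and the others by at most $2J\sqrt{2\eta}$. The sum is $\varepsilon J/2$.

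Now replace each $e^{-i\tau K}$ by $r$ cycles from Lemma 2, with $h=\tau/r$ and $p\ge2/\delta$. By Eq. (S4), the total error in operator norm is at most

$$2nr\,CL(J\tau/r)^{p+1}=O(L^2r^{-p}).$$

Take $r$ to be the smallest integer exceeding both $\tau U\max|f|$ and $C'L^{2/p}$. The first condition ensures $|\alpha|\le1$. For a large enough constant $C'$, the second makes the error at most $\varepsilon/8$.

Allow another $\varepsilon/8$ for the finite pulses. Since $\|I\|\le J$, the total error in the current is at most $\varepsilon J$. The duration is $2nr\,t_c=O(L/J+L^{1+2/p}/U)$, which proves Eq. (6).

*Proof of Result 2(c).* For bosons, setting $\alpha=0$ realizes $e^{-isW}$. Setting $\alpha=1$ for a time $h\le2\pi/U$, and $\alpha=0$ for the rest of a period $2\pi/U$, gives $e^{ihUW}e^{-ih(K+UW)}$. This differs from $e^{-ihK}$ by at most

$$\tfrac12h^2U\|[K,W]\|\le h^2UJN^3 .$$

Thus $e^{-i\tau K}$ can be approximated in polynomial time.

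Apply Lemma 3 with $y_0=\Delta/L$. On $N$ particles the error is at most $N\sqrt{2\eta}$. Conjugation by a kick turns rotations about $x$ into rotations about $y$. By the Euler decomposition, every element of $SU(2)^M$ can then be approximated in polynomial time.

For even $j$, call the sites $(j,j+1)$ a dimer. Since

$$\sum_{j\,\rm even}a_j^\dagger a_{j+1}=\sum_\kappa e^{ik_\kappa}\sigma_\kappa^+,$$

the group $SU(2)^M$ contains every rotation applied identically to all dimers. Denote the modes of a dimer by $a$ and $b$. The rotation

$$a^\dagger\to a^\dagger\cos\tfrac\pi8+b^\dagger\sin\tfrac\pi8,\qquad b^\dagger\to b^\dagger\cos\tfrac\pi8-a^\dagger\sin\tfrac\pi8,$$

followed by $e^{-i\pi W/2}$, acts on the Mott state of the dimer as

$$a^\dagger b^\dagger|0\rangle\ \to\ \frac{-a^{\dagger2}+2a^\dagger b^\dagger+b^{\dagger2}}{2\sqrt2}|0\rangle\ \to\ \frac{i\,(a^\dagger-ib^\dagger)^2}{2\sqrt2}|0\rangle .$$

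Both bosons now occupy one orbital, and a second dimer rotation puts them on the even site. The resulting state has $\langle\sigma_\kappa^z\rangle=2$ and $\langle\sigma^{x,y}_\kappa\rangle=0$ for all $\kappa$. The rotations used for fermions then give the current $(4J/L)\sin2\beta_*\sum_\kappa|\sin x_\kappa|$. Only three elements of $SU(2)^M$ and one free evolution with $W$ are needed, so the total time is polynomial.

## IV. Lower bound on the driving time

We prove Result 2(b). The evolved state is an eigenvector of $T^2$. Hence $I(t)$ equals the expectation value of $\iota$, the mean of the currents on the two bonds adjacent to site $0$.

Delete the two hopping terms adjacent to the opposite site $M$. A gauge transformation then removes $\theta$ from the Hamiltonian and from $\iota$. The modified Hamiltonian and $|{\Uparrow}\rangle$ are invariant under $j\to-j$, the latter up to a phase, whereas $\iota$ is odd. Therefore $\langle\iota\rangle=0$ at all times in the modified dynamics.

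To compare the two dynamics, pass to the frame rotating with $UW+u(t)G$. These diagonal terms commute with one another. For every $U$ and $u$, each hopping term therefore remains an even operator on four consecutive sites, with norm at most $J$. The operator $\iota$ is supported on five sites and has norm at most $J$.

For such time-dependent interactions, the fermionic Lieb-Robinson bound [20] gives

$$\|[O_1(t,t'),O_2]\|\le C\|O_1\|\|O_2\|\,e^{vJ|t-t'|-\ell}.$$

Here $O_1$ and $O_2$ are even operators with supports of bounded size at distance $\ell$, and $C$ and $v$ are absolute constants. The deleted terms lie at distance $L/2-O(1)$ from $\iota$. Duhamel's formula yields

$$|I(t)|\le CJ^2\int_0^te^{vJ(t-t')-L/2}dt'\le C_0Je^{vJt-L/2}.$$

## V. Currents of the eigenstates at $U\gg J$

The hops that conserve $W$ form the constrained dynamics of the folded XXZ model [21]. We show that at half filling they carry no stationary current.

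For a fermionic configuration, define heights by $y_j-y_{j-1}=2n_j-1$. They are periodic at half filling, and the diagonal operator

$$D=\frac12\sum_j\big(y_j-\min_iy_i\big)$$

does not depend on their additive constant. A hop from $j$ to $j+1$ lowers $y_j$ from $y_{j-1}+1$ to $y_{j-1}-1$ and leaves the other heights unchanged.

The hop conserves $W$ exactly when $n_{j-1}=n_{j+2}$. If both occupations are $1$, then $y_{j-2}=y_{j-1}-1$. If both are $0$, then $y_{j+2}=y_{j-1}-1$. In either case the minimum is unchanged, so $D$ decreases by one.

It follows that the $W$-conserving part of $I+(i/L)[H_0,D]$ vanishes. The remaining parts change $W$ by $\pm1$, so this operator equals $[W,Y]$ for some $Y$ with $\|Y\|\le C_LJ$, where $C_L$ depends only on $L$. Commutators with $H_0$ have zero expectation value in an eigenstate. Hence

$$|\langle I\rangle|=|\langle[W,Y]\rangle|=\frac{|\langle[K,Y]\rangle|}{U}\le2LC_L\frac{J^2}{U}.$$
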